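\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}[section]
\newtheorem{question}{Question}

\begin{document}
\title{A short proof of Shook's strengthening of Kundu's $k$-factor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ is even and that $\pi=(d_1,\ldots,d_n)$ and $(d_1-k,\ldots,d_n-k)$ are both graphic. By a theorem of Kundu, $\pi$ has a realization with a $k$-factor. Shook proved that the $k$-factor can be chosen to contain $\min\{\lceil\frac{k+5}{3}\rceil,k\}$ edge-disjoint $1$-factors. We give a short proof of this theorem, in which one inequality, applied repeatedly, takes the place of the original case analysis. The same tools give a short proof of Shook's degree condition for $k$ edge-disjoint $1$-factors. They also show that the $k$-factor can be chosen to contain at least $(k+1-\sqrt{k})/2$ edge-disjoint $1$-factors.
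\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Fix a set $V=\{v_1,\ldots,v_n\}$ and a non-increasing sequence of integers $\pi=(d_1,\ldots,d_n)$. A \emph{realization} of $\pi$ is a graph on $V$ in which each $v_i$ has degree $d_i$, and $\pi$ is \emph{graphic} when a realization exists. A \emph{$k$-factor} of a graph is a $k$-regular subgraph that contains all of its vertices. We abbreviate $(d_1-k,\ldots,d_n-k)$ to $\mathcal{D}_k(\pi)$.

Deleting the edges of a $k$-factor from a realization of $\pi$ leaves a realization of $\mathcal{D}_k(\pi)$. Kundu proved the following converse, for which Chen \cite{Chen} later found a short proof.

\begin{theorem}[Kundu \cite{Kundu}]\label{thm:kundu}
If $\pi$ and $\mathcal{D}_k(\pi)$ are graphic, where $k\geq 0$, then $\pi$ has a realization that contains a $k$-factor.
\end{theorem}

When $n$ is even, one may try to split this factor further.

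\begin{question}\label{que:main}
For even $n$, how many edge-disjoint $1$-factors can the $k$-factor in Theorem~\ref{thm:kundu} be required to contain?
\end{question}

Busch, Ferrara, Hartke, Jacobson, Kaul, and West \cite{Busch} obtained $\min\{2,k\}$, and Seacrest \cite{Seacrest} obtained $\min\{4,k\}$. The main theorem of Shook \cite{Shook} gives a bound that grows with $k$. Our purpose is to give a simpler proof of it.

\begin{theorem}[Shook \cite{Shook}]\label{thm:main}
Let $n$ be even and $k\geq 1$. If $\pi$ and $\mathcal{D}_k(\pi)$ are graphic, then some realization of $\pi$ has a $k$-factor that contains $\min\{\lceil\frac{k+5}{3}\rceil,k\}$ edge-disjoint $1$-factors.
\end{theorem}

The expected answer to Question~\ref{que:main} is $k$. As far as we know, this remains open.

\begin{conjecture}[Brualdi \cite{Brualdi}; Busch et al.\ \cite{Busch}]\label{conj:main}
If $n$ is even and $\pi$ and $\mathcal{D}_k(\pi)$ are graphic, then some realization of $\pi$ contains $k$ edge-disjoint $1$-factors.
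\end{conjecture}

A second theorem of \cite{Shook} reaches the conclusion of the conjecture when the degrees are close together. We give a short proof of it as well.

\begin{theorem}[Shook \cite{Shook}]\label{thm:degree}
Let $n$ be even, let $\pi$ be graphic, and let $1\leq k\leq d_n$. Put $m=d_1-d_n+k$. If $d_m\geq m-1$, then some realization of $\pi$ contains $k$ edge-disjoint $1$-factors.
\end{theorem}

Finally, a brief addition to the proof of Theorem~\ref{thm:main} raises the leading constant from $\frac13$ to $\frac12$.

\begin{theorem}\label{thm:half}
Under the hypotheses of Theorem~\ref{thm:main}, some realization of $\pi$ has a $k$-factor that contains at least $(k+1-\sqrt{k})/2$ edge-disjoint $1$-factors.
\end{theorem}

Section~\ref{sec:discussion} describes earlier work and separates what we borrow from what we add. Sections~\ref{sec:notation} and~\ref{sec:exchanges} contain three short lemmas on matchings and edge-exchanges. Theorems~\ref{thm:degree}, \ref{thm:main}, and~\ref{thm:half} are proved in Sections~\ref{sec:degree}, \ref{sec:main}, and~\ref{sec:half}, respectively. Section~\ref{sec:main} does not depend on Section~\ref{sec:degree}. The only results we use without proof are Theorem~\ref{thm:kundu} and the Gallai-Edmonds Structure Theorem.

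\section{Discussion}\label{sec:discussion}

\subsection{Past Work and Strategies}

The approach to Question~\ref{que:main} that we follow goes back to Busch et al.\ \cite{Busch}. One takes a $k$-factor with as many edge-disjoint $1$-factors as possible, say $r$, and applies the Gallai-Edmonds Structure Theorem to the regular graph that remains. This yields two factor-critical subgraphs, and an edge-exchange joining them would enlarge a maximum matching. Such exchanges must therefore be blocked by edges of the $r$ chosen $1$-factors. Counting these edges bounds $r$ from below.

Seacrest \cite{Seacrest} introduced the multi-switch, an exchange that preserves several regular factors at once. He applied it to three consecutive vertices with monotone degrees on each of two odd cycles, and found four blocking edges in different $1$-factors. Shook \cite{Shook} developed these exchanges further and counted blocking edges in the neighborhoods of such vertices. His proof of Theorem~\ref{thm:main} passes through eight claims. It divides into cases according to the number of factor-critical subgraphs, the number of edges leaving them, and the order of the degrees in the neighborhoods. Some cases also require estimates for sets of edges that meet every odd cycle, and remainders of degree $4$ and $6$ need additional arguments. We know of no other earlier proof of Theorem~\ref{thm:main} or Theorem~\ref{thm:degree}.

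Other results on Conjecture~\ref{conj:main} make further assumptions. The theorem of Csaba et al.\ \cite{Csaba} settles it when $n$ is large and $k\geq 2\lceil n/4\rceil-1$. Shook \cite{ShookConn} used edge-connectivity to find many $1$-factors when $k$ is large compared with $d_1$. Briggs, McDonald, and Shan \cite{Briggs} and Liu and Zeng \cite{Liu} obtained a sufficient condition from realizations that contain a prescribed union of cliques.

\subsection{Our Contributions}

We keep the extremal choice of Busch et al.\ and start from Seacrest's four edges. The exchanges of Section~\ref{sec:exchanges} are those of Seacrest and Shook. We describe them as cycles in a digraph, much as one describes a cycle switch between two rows of a Latin square. Every fact we need about their existence then follows by splitting the digraph into paths and cycles. Claims~\ref{cl:partners} and~\ref{cl:diagonals} also have counterparts in \cite{Shook}, and we prove both in full.

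The new step is to move away from the four edges. Order the vertices by degree. If $r$ is small, then a low vertex in one of the two subgraphs has neighbors above all the vertices visited so far, and a high vertex in the other has neighbors below them all. We pass to these neighbors and repeat. One inequality (Claim~\ref{cl:growth}) shows that the process cannot stop, which is impossible in a finite graph. Theorem~\ref{thm:half} comes from looking directly at the two ends of the order.

In the proof of Theorem~\ref{thm:degree}, the vertices $y$ and $s$ are chosen as in \cite{Shook}, and the last exchange also appears there. The saving comes from Lemma~\ref{lem:cycles}(b), which replaces a long chain of neighborhood inequalities.

\section{Notation and Gallai-Edmonds Decomposition}\label{sec:notation}

We write $d(v_i)=d_i$. For a graph $H$ and $X\subseteq V(H)$, let $H[X]$ be the subgraph induced by $X$, and let $\Gamma_H(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. A matching \emph{misses} the vertices that it does not cover. Let $D(H)$ be the set of vertices missed by at least one maximum matching of $H$.

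A graph $H$ is \emph{factor-critical} if $H-x$ has a $1$-factor for every vertex $x$. Such a graph has odd order. If it has an edge, then it is not bipartite, since each side would have to be larger than the other. We need the following part of the structure theorem; see \cite[Theorem 3.2.1]{LP}.

\begin{theorem}[Gallai-Edmonds Structure Theorem]\label{thm:GE}
Let $M$ be a maximum matching of a graph $H$, and let $D=D(H)$.
\begin{enumerate}[label=(\Roman*)]
\item Every component of $H[D]$ is factor-critical, and the edges of $M$ inside it cover all but one of its vertices.
\item The number of components of $H[D]$ is $|\Gamma_H(D)|$ plus the number of vertices missed by $M$.
\end{enumerate}
\end{theorem}

For $y\in D(H)$, let $X_H(y)$ be the set of vertices $x\neq y$ such that some maximum matching of $H$ misses both $x$ and $y$.

\begin{lemma}\label{lem:surplus}
Let $H$ have even order, let $y\in D(H)$, and put $X=X_H(y)$. Then $H[X]$ has more than $|\Gamma_H(X)|$ components.
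\end{lemma}
\begin{proof}
The maximum matchings of $H-y$ are the maximum matchings of $H$ that miss $y$, so $X=D(H-y)$. Two vertices missed by one maximum matching are not adjacent, so $\Gamma_H(X)=\Gamma_{H-y}(X)$. Now apply Theorem~\ref{thm:GE}(II) to $H-y$, which has odd order.
\end{proof}

\section{Generalized Edge-Exchanges}\label{sec:exchanges}

By a \emph{coloring} we mean an edge coloring $c$ of the complete graph on $V$, with two distinguished colors, black and white, such that
\begin{itemize}
\item the edges that are not white form a realization of $\pi$, and
\item each color other than black and white forms a regular graph on $V$.
\end{itemize}
Two colorings are \emph{equivalent} if they give each vertex the same degree in each color.

For distinct $u,v\in V$, define a digraph $T(u,v)$ whose nodes are the colors. For every $x\in V-\{u,v\}$ it has one arc, called the \emph{arc $x$}, from $c(ux)$ to $c(vx)$. Loops and parallel arcs are allowed. Paths and cycles are directed and do not repeat nodes, and a loop counts as a cycle. Reversing all arcs of $T(u,v)$ gives $T(v,u)$.

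To \emph{exchange} along a cycle of $T(u,v)$, swap the colors of $ux$ and $vx$ for every arc $x$ of the cycle. Each color on the cycle is given up once and received once at $u$, and likewise at $v$. Thus the new coloring is equivalent to the old one. Moreover, each color class loses at most one edge at $u$, at most one edge at $v$, and no other edge.

\begin{lemma}\label{lem:cycles}
If $d(u)\geq d(v)$, then the following hold in $T(u,v)$.
\begin{enumerate}[label=(\alph*)]
\item Every arc that enters black or leaves white lies on a cycle.
\item At most $d(u)-d(v)$ of the arcs that leave black lie on no cycle.
\item If some arc goes from white to black, then every arc lies on a cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $t=d(u)-d(v)$. The out-degree of a color minus its in-degree is the degree of $u$ in that color minus the degree of $v$ in that color. This difference is $t$ for black, $-t$ for white, and $0$ for the other colors. Delete the arcs of cycles, one cycle at a time, until no cycle is left. The differences are unchanged, so every maximal path with at least one arc now runs from black to white. Removing such paths in turn splits the remaining arcs into $t$ paths from black to white.

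No such path enters black or leaves white, each leaves black once, and an arc from white to black closes each of them into a cycle. This proves (a), (b), and (c).
\end{proof}

Call a color class \emph{optimal} if no equivalent coloring has a larger matching in that color.

\begin{lemma}\label{lem:blocked}
Let $H$ be an optimal color class. Suppose that a maximum matching $M$ of $H$ misses distinct vertices $x$ and $y$, and let $sx\in E(H)$. Then the arc $x$ of $T(s,y)$ lies on no cycle. Consequently:
\begin{enumerate}[label=(\alph*)]
\item if $d(s)\geq d(y)$, then $xy$ is not black;
\item if $d(s)\leq d(y)$, then $xy$ is not white and $sx$ is not black.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $xy\notin E(H)$, so $s\neq y$. An exchange along a cycle through the arc $x$ would add $xy$ to $H$, and would remove from $H$ only $sx$ and one edge at $y$. Neither of these is in $M$, so $M+xy$ would contradict the optimality of $H$. Now (a) and (b) follow from Lemma~\ref{lem:cycles}(a), applied to $T(s,y)$ and $T(y,s)$, respectively.
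\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

\begin{proof}
Take a realization of $\pi$ with as many edge-disjoint $1$-factors as possible, say $r$, and suppose that $r<k$. Give these $1$-factors the colors $1,\ldots,r$, color the other edges of the realization black, and color its non-edges white. Among all equivalent colorings, choose one whose black graph $H$ is optimal, together with a vertex $y\in D(H)$, so that $d(y)$ is as large as possible. Such a vertex exists because $H$ has no $1$-factor. The minimum degree of $H$ is $\delta=d_n-r\geq 1$.

Let $X=X_H(y)$. Every $x\in X$ has $d(x)\leq d(y)$ by the choice of $y$, while every neighbor $s$ of $x$ in $H$ has $d(s)>d(y)$ by Lemma~\ref{lem:blocked}(b). Hence $X$ is independent in $H$, and Lemma~\ref{lem:surplus} gives $|X|>|\Gamma_H(X)|$. Some vertex $s$ therefore has at least $\delta+1$ black edges to $X$. By Lemma~\ref{lem:blocked}, these give $\delta+1$ arcs of $T(s,y)$ that leave black and lie on no cycle. Lemma~\ref{lem:cycles}(b) now shows that
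\[
d(y)\leq d(s)-(\delta+1)\leq d_1-d_n+r-1\leq m-2.
\]

Since $d_m\geq m-1>d(y)$, none of $v_1,\ldots,v_m$ is in $D(H)$, so none is in $X$. At most $d(s)-(\delta+1)\leq m-2$ of the edges from $s$ to $V-X$ are not white. Thus $sw$ is white for some $w\in\{v_1,\ldots,v_m\}-\{s\}$.

Choose $x\in X$ with $sx$ black, and a maximum matching $M$ of $H$ that misses $x$. It contains an edge $ww'$. The arc $s$ of $T(w,x)$ goes from white to black, so the arc $w'$ lies on a cycle by Lemma~\ref{lem:cycles}(c). After the exchange along this cycle, $M-ww'+xw'$ is a black matching of size $|M|$ that misses $w$. As $d(w)>d(y)$, this contradicts the choice of $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
By Theorem~\ref{thm:kundu}, some realization $G$ of $\pi$ has a $k$-factor $F$. Choose $G$, $F$, and edge-disjoint $1$-factors $M_1,\ldots,M_r$ of $F$ so that
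\begin{enumerate}[label=(C\arabic*)]
\item $r$ is as large as possible, and
\item subject to (C1), the graph $R=F-E(M_1\cup\cdots\cup M_r)$ has as large a matching as possible.
\end{enumerate}
The graph $R$ is regular of degree $h=k-r$. We may assume that $h\geq 1$, and we must show that $3r\geq k+5$.

Color $G-E(F)$ black, the complement of $G$ white, and $R$ blue, and give $M_i$ the color $i$. An edge with one of the colors $1,\ldots,r$ is \emph{numbered}. Two numbered edges with a common end have different colors. By (C1) and (C2), $R$ has no $1$-factor and is optimal. Order $V$ by $v_1>v_2>\cdots>v_n$, so that $x>y$ implies $d(x)\geq d(y)$.

A \emph{piece} is the vertex set of a component of $R[D(R)]$, and the edges of that component are the \emph{edges of the piece}. For $x$ in a piece $C$, let $N(x)$ be the set of its blue neighbors in $C$, and put $\rho(x)=|N(x)|$. The number of blue edges leaving $C$ is
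\[
e(C)=\sum_{x\in C}\bigl(h-\rho(x)\bigr).
\]
Call $C$ \emph{deficient} if $e(C)<h$. As $|C|$ is odd, $e(C)\equiv h\pmod 2$, so a deficient piece has $e(C)\leq h-2$. A deficient piece also has more than one vertex, so it is not bipartite.

Two distinct pieces are \emph{partners} if some maximum matching of $R$ misses a vertex in each. By Theorem~\ref{thm:GE}(I), such a matching can be changed inside the two pieces so that it misses any prescribed vertex of each. Also, no maximum matching misses two vertices of one piece. Hence, for $y$ in a piece $C$, the set $X_R(y)$ is the union of the partners of $C$.

\begin{claim}\label{cl:partners}
Every piece $C$ has a deficient partner. If $C'$ is a deficient partner of $C$ and $e(C')>0$, then $C$ has another deficient partner.
\end{claim}
\begin{proof}
Let $C_1,\ldots,C_t$ be the partners of $C$. By Lemma~\ref{lem:surplus}, $t\geq1$ and the blue edges leaving them end in a set of at most $t-1$ vertices. Thus $\sum_i e(C_i)\leq h(t-1)$, that is, $\sum_i(h-e(C_i))\geq h$. Both statements follow.
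\end{proof}

\begin{claim}\label{cl:diagonals}
Let $xx'$ be an edge of a piece and $yy'$ an edge of one of its partners. Then $xy'$ and $x'y$ have different colors. If $x>y$ and $x'>y'$, then both are numbered.
\end{claim}
\begin{proof}
Some maximum matching of $R$ misses $x$ and $y'$, so $xy'$ is not blue. If $xy'$ and $x'y$ had the same color, then the arcs $x$ and $y$ would form a cycle of $T(x',y')$, contrary to Lemma~\ref{lem:blocked}. Now let $x>y$ and $x'>y'$. Since $x$ has the blue neighbor $x'>y'$, the edge $xy'$ is not black by Lemma~\ref{lem:blocked}(a). Since $y'$ has the blue neighbor $y<x$, it is not white by Lemma~\ref{lem:blocked}(b). So $xy'$ is numbered, and by symmetry so is $x'y$.
\end{proof}

Using Claim~\ref{cl:partners} twice, we find deficient pieces $U$ and $W$ that are partners. Some $z\in U$ has neighbors $z^-,z^+\in N(z)$ with $z^-<z<z^+$. Otherwise, the vertices above all their neighbors and the vertices below all their neighbors would form a bipartition of $U$. Choose $w^-<w<w^+$ in $W$ in the same way, and name the pieces so that $z>w$. Put
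\[
A_0=\{z,z^+\},\qquad B_0=\{w,w^-\}.
\]
By Claim~\ref{cl:diagonals}, the four edges between $A_0$ and $B_0$ are numbered and have different colors. Thus $r\geq 4$.

We now move outward in the order. As long as $A_i$ and $B_i$ are both non-empty, choose $a_i\in A_i$ and $b_i\in B_i$ with $\rho(a_i)$ and $\rho(b_i)$ as large as possible, and put
\[
A_{i+1}=\{x\in N(b_i): x>\max A_i\},\qquad
B_{i+1}=\{x\in N(a_i): x<\min B_i\}.
\]
For each $i$, one of $A_i$ and $B_i$ lies in $U$ and the other lies in $W$. The sets are arranged as
\[
\cdots<B_2<B_1<B_0<A_0<A_1<A_2<\cdots,
\]
so they are disjoint, and the process must end with an empty set. Let $\varepsilon=1$ if $e(U)$ and $e(W)$ are both positive, and let $\varepsilon=0$ otherwise.

\begin{claim}\label{cl:growth}
If $j\geq 1$ and the sets $A_j$ and $B_j$ are defined, then
\[
|A_j|\geq 2+\varepsilon+\sum_{i<j}\bigl(\rho(b_i)-r\bigr)
\quad\text{and}\quad
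|B_j|\geq 2+\varepsilon+\sum_{i<j}\bigl(\rho(a_i)-r\bigr).
\]
\end{claim}
\begin{proof}
Claim~\ref{cl:diagonals} is unchanged when the order is reversed, so it suffices to prove the first inequality. Fix $i<j$, and let $Q=N(b_i)-A_{i+1}$. Put $u=z$ if $i=0$, and $u=b_{i-1}$ otherwise. In both cases $u>b_i$, $\max A_i\in N(u)$, and $A_i\subseteq N(u)\cup\{u\}$. Consider the edges
\[
uq\quad(q\in Q)\qquad\text{and}\qquad b_ip\quad(p\in A_i).
\]
Each $uq$ is numbered, by Claim~\ref{cl:diagonals} with $(x,x',y,y')=(u,\max A_i,b_i,q)$. Each $b_ip$ is numbered as well. We have seen this for $i=0$, and for $i\geq 1$ it follows from Claim~\ref{cl:diagonals} with $(x,x',y,y')=(u,p,b_i,a_{i-1})$. Any two of these edges have different colors, either because they share an end or by Claim~\ref{cl:diagonals} applied to $up$ and $b_iq$. Hence $|Q|+|A_i|\leq r$, which says that
\begin{equation}\label{eq:step}
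|A_{i+1}|\geq |A_i|+\rho(b_i)-r.
\end{equation}

Suppose that $\varepsilon=1$ and $i=0$. By Claim~\ref{cl:partners}, $U$ has a deficient partner $W'\neq W$. As $W'$ is not bipartite, it has an edge whose ends are both below $z$ or both above $z$. Apply Claim~\ref{cl:diagonals} to this edge and to $zz^+$ or $zz^-$, respectively. It shows that both ends are joined to $z$ by numbered edges. So are $b_0$ and the vertices of $Q$. Thus $|Q|+3\leq r$, and \eqref{eq:step} is strict. Summing \eqref{eq:step} over $i<j$ now proves the claim.
\end{proof}

Suppose, for a contradiction, that $3r\leq k+4$. Then $h\geq 2r-4\geq r$. Call a non-empty set $A_i$ or $B_i$ \emph{poor} if all its vertices have $\rho<r$. Only poor sets contribute negative terms to the sums in Claim~\ref{cl:growth}. If a poor set $Z$ has at least two vertices and lies in $C\in\{U,W\}$, then
\[
h-2\geq e(C)\geq\sum_{x\in Z}\bigl(h-\rho(x)\bigr)\geq 2(h-r+1)\geq h-2.
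\]
Equality holds throughout, and therefore
\begin{equation}\label{eq:poor}
\rho=r-1\text{ on }Z\qquad\text{and}\qquad\rho=h\text{ on }C-Z.
\end{equation}

Let $j\geq 1$ be the first index with $\min\{|A_j|,|B_j|\}\leq 1$, and let $\ell$ be the number of poor sets with index less than $j$. Each of them satisfies \eqref{eq:poor}, and so contributes exactly $-1$ in Claim~\ref{cl:growth}. This gives $\ell\geq 1+\varepsilon$. By \eqref{eq:poor}, these $\ell$ sets lie in different pieces, each with $e>0$. But at most $1+\varepsilon$ of the pieces $U$ and $W$ have $e>0$. Hence $\ell=1+\varepsilon$, and each of $U$ and $W$ that has $e>0$ contains one of the $\ell$ sets.

It follows that $\rho=h\geq r$ at every vertex of $U\cup W$ outside these sets, so there are no other poor sets. By Claim~\ref{cl:growth}, every set that the process produces has at least $2+\varepsilon-\ell=1$ vertex. The process therefore never ends, a contradiction.
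\end{proof}

\section{Proof of Theorem~\ref{thm:half}}\label{sec:half}

\begin{proof}
We use the notation of Section~\ref{sec:main}, without the assumption that $3r\leq k+4$. Put $t=h-r=k-2r$. If $t<0$, then $r>k/2$ and we are done. So let $t\geq 0$. Then $h\geq 1$, and we have the deficient partners $U$ and $W$ and the bound $r\geq 4$.

Suppose that non-empty sets $U_0\subseteq U$ and $W_0\subseteq W$ both induce subgraphs of $R$ with minimum degree at least $r$. By symmetry, assume that $\max U_0>\max W_0$. Let $y=\min W_0$, and let $xx'$ be an edge of $U$ with $x>\max W_0$. If $x'>y$, then Claim~\ref{cl:diagonals} shows that $xy$ and the edges $x'q$ with $q\in N(y)\cap W_0$ are numbered and have different colors. There are at least $r+1$ of these edges, which is impossible. So every edge of $U$ with one end above all of $W_0$ has its other end below all of $W_0$. The same holds with the order reversed. Since $R[U]$ is connected and has a vertex above all of $W_0$, it is bipartite, a contradiction.

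Hence, for some $C\in\{U,W\}$, every non-empty induced subgraph of $R[C]$ has a vertex of degree less than $r$. Deleting such vertices one at a time lists $C$ as $x_1,x_2,\ldots$ with $\rho(x_i)\leq (i-1)+(r-1)$. We have $|C|>h\geq t$, since otherwise $e(C)\geq |C|(h+1-|C|)\geq h$. Therefore
\[
h-2\geq e(C)\geq\sum_{i=1}^{t+1}(t+2-i)=\frac{(t+1)(t+2)}{2}.
\]
As $2h=k+t$, this gives $(t+1)^2\leq k-5$. Thus $r=(k-t)/2\geq (k+1-\sqrt{k})/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Briggs} J.~Briggs, J.~McDonald, and S.~Shan, \emph{Degree sequences realizing labelled perfect matchings}, arXiv:2510.01110 (2025).

\bibitem{Brualdi} R.~A.~Brualdi, \emph{Probl\`emes}, in Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976), Colloq. Internat. CNRS 260, CNRS, Paris, 1978.

\bibitem{Busch} A.~H.~Busch, M.~J.~Ferrara, S.~G.~Hartke, M.~S.~Jacobson, H.~Kaul, and D.~B.~West, \emph{Packing of graphic $n$-tuples}, J. Graph Theory \textbf{70} (2012), 29--39.

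\bibitem{Chen} Y.-C.~Chen, \emph{A short proof of Kundu's $k$-factor theorem}, Discrete Math. \textbf{71} (1988), 177--179.

\bibitem{Csaba} B.~Csaba, D.~K\"uhn, A.~Lo, D.~Osthus, and A.~Treglown, \emph{Proof of the $1$-factorization and Hamilton decomposition conjectures}, Mem. Amer. Math. Soc. \textbf{244} (2016), no.~1154.

\bibitem{Kundu} S.~Kundu, \emph{The $k$-factor conjecture is true}, Discrete Math. \textbf{6} (1973), 367--376.

\bibitem{Liu} Z.~Liu and Q.~Zeng, \emph{Degree sequences realizing labelled $h$-factors}, arXiv:2604.11939 (2026).

\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, Amsterdam, 1986.

\bibitem{Seacrest} T.~Seacrest, \emph{Multi-switch: a tool for finding potential edge-disjoint $1$-factors}, arXiv:1508.00079 (2015).

\bibitem{ShookConn} J.~M.~Shook, \emph{Maximally edge-connected realizations and Kundu's $k$-factor theorem}, arXiv:2204.04299 (2022).

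\bibitem{Shook} J.~M.~Shook, \emph{On a conjecture that strengthens Kundu's $k$-factor theorem}, arXiv:2205.01645 (2022).

\end{thebibliography}

\end{document}
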